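\documentclass{amsart}

\usepackage{amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\la}{\lambda}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\mathsf{0}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tL}{\mathsf{L}}
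\newcommand{\dn}{^{\downarrow}}

\title{A spiral rule for closed Katalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed Katalan functions are K-theoretic analogs of Catalan functions.
They include the closed $k$-Schur Katalan functions, which represent Schubert
varieties in the K-homology of the affine Grassmannian.
Blasiak, Morse and Seelinger conjectured that a closed Katalan function with
partition weight and band at most $k$ expands into closed $k$-Schur Katalan
functions with alternating signs.
We prove this for every $k$ by giving a combinatorial rule for the coefficients.
Their $k$-branching conjecture is a special case.
The proof carries Yu's double strings from set-valued tableaux to colored
set-valued columns that wind around a cylinder.
\end{abstract}

\maketitle

\section{Introduction}
\label{S: Introduction}

This paper proves a positivity conjecture of Blasiak, Morse and
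Seelinger~\cite{BMS} on Katalan functions.
The \emph{closed Katalan function} $K(\Psi;\la)$ is an inhomogeneous symmetric
function indexed by a root ideal $\Psi$ and a partition $\la$
(see \S\ref{S: Background} for definitions).
Three other families are close to it.
\begin{enumerate}
\item[$\bullet$] Catalan functions $H(\Psi;\la)$ are Euler characteristics of
vector bundles on the flag variety. We always set their parameter $t$ to $1$.
\item[$\bullet$] The $k$-Schur functions $s^{(k)}_\la$ are the Schubert classes
in the homology of the affine Grassmannian of $\mathrm{SL}_{k+1}$~\cite{Lam}.
They are the Catalan functions of certain root ideals
$\Delta^k(\la)$~\cite{BMPS1}.
\item[$\bullet$] The closed $k$-Schur Katalan functions $\tg^{(k)}_\la$ are the
closed Katalan functions of the same root ideals. Up to a ring automorphism,
they are the classes of the structure sheaves of Schubert varieties in
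K-homology~\cite{IIN}.
\end{enumerate}
The four families fit into a square:
\[
\begin{tikzcd}
K(\Psi;\la) \arrow[rr,"\Psi=\Delta^k(\la)"] \arrow[d,swap,"\text{top degree}"]
&& \tg^{(k)}_\la \arrow[d,"\text{top degree}"]\\
H(\Psi;\la) \arrow[rr,swap,"\Psi=\Delta^k(\la)"] && s^{(k)}_\la
\end{tikzcd}
\]

The conjecture~\cite[(2.16)]{BMS} says that if $(\Psi,\la)$ has band at most
$k$, then
\begin{equation}
\label{E: Conjecture}
K(\Psi;\la)=\sum_\mu a_\mu\,\tg^{(k)}_\mu
\qquad\text{with}\qquad (-1)^{|\la|-|\mu|}a_\mu\in\N .
\end{equation}
It contains the $k$-branching conjecture~\cite[Conjecture 2.12]{BMS}, which
asserts the same signs for the expansion of $\tg^{(k)}_\la$ into the
$\tg^{(k+1)}_\mu$. The closest earlier results are the following.
\begin{enumerate}
\item[$\bullet$] In top degree, Blasiak, Morse, Pun and Summers gave a rule for
$k$-branching~\cite{BMPS1}. They conjectured that all Catalan functions with
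partition weight and band at most $k$ are $k$-Schur positive, and they gave
rules for three families~\cite{BMPS2}.
\item[$\bullet$] Blasiak, Morse and Pun~\cite{BMP} proved that Catalan functions
with partition weight are Schur positive. This gives the top degree
of~\eqref{E: Conjecture} for large $k$.
\item[$\bullet$] Blasiak, Morse and Seelinger~\cite{BMS} proved alternating
branching for a different basis, the K-$k$-Schur functions. Their signs come
from a geometric theorem of Baldwin and Kumar.
\item[$\bullet$] Fang and Gao~\cite{FG} proved the $k$-branching conjecture for
strictly decreasing partitions.
\item[$\bullet$] In~\cite{BMS}, statement~\eqref{E: Conjecture} is paired with a
second one about $k$-Schur expansions of Katalan functions. Bai and
Guo~\cite{BG} disproved the second statement.
\end{enumerate}

We prove~\eqref{E: Conjecture} for all $k$, $\Psi$ and $\la$ satisfying the band
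condition. Theorem~\ref{T: Main} shows that $(-1)^{|\la|-|\mu|}a_\mu$ counts
certain sequences of objects that we call spirals.

The idea comes from Yu's work on Lascoux polynomials~\cite{Yu}.
Yu splits a crystal operator on set-valued tableaux into two half steps: one
adds $i+1$ to a cell and the other removes $i$ from a cell.
The resulting \emph{double $i$-strings} refine the strings of~\cite{MPS}, and
play the role of Kashiwara's strings~\cite{Kas} for the K-theoretic Demazure
operator $\pi_i$. Yu then follows a bumping procedure, the star operator
of~\cite{SY}, along each double string.
A spiral is a set-valued column wound around a cylinder, together with colors
that are bumped in a similar way. Following the colors along double strings, we
show that spirals commute with divided difference operators. This lets us trade
the operators $\pi_i$ in a formula for $K(\Psi;\la)$ for the operators that
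create Schubert classes, without introducing signs.

We borrow some other ideas as well. Our operator formula for $K(\Psi;\la)$ is a
variant of the rotation theorem~\cite[Theorem 2.3]{BMP}.
Passing from two adjacent vertices to a whole lattice is the usual Yang--Baxter
argument for colored vertex models, as in~\cite{BSW}.
Exchange relations that depend on the colors appear in work of
Cantini~\cite{Can}, and our order on frozen colors imitates Peterson's
semi-infinite order (see~\cite{LS}).

In \S\ref{S: Background} we give background and the operator formula.
In \S\ref{S: Spirals} we define spirals and state Theorem~\ref{T: Main}.
In \S\ref{S: Strings} we prove it with double strings.
In \S\ref{S: Consequences} we deduce rules for branching and for certain
products. In \S\ref{S: Future} we list two problems that we leave open.

\section{Background}
\label{S: Background}

Throughout, $k$ and $\ell$ are positive integers and $n=k+1$.

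\subsection{Katalan functions}
Let $\Lambda$ be the ring of symmetric functions over $\Z$.
For $\gamma\in\Z^\ell$ put $h_\gamma=h_{\gamma_1}\cdots h_{\gamma_\ell}$, where
$h_d=0$ for $d<0$. Let $\Par^k_\ell$ be the set of integer sequences
$k\geq\la_1\geq\dots\geq\la_\ell\geq0$.

Let $\Delta^+=\{(p,q):1\leq p<q\leq\ell\}$. A \emph{root ideal} is a set
\begin{equation}
\label{E: Ideal}
\Psi=\{(p,q)\in\Delta^+: q>p+c_p\},
\qquad\text{where } c\in\N^\ell \text{ and } c_p\leq c_{p+1}+1\text{ for }p<\ell.
\end{equation}
We may always take $c_p$ to be the number $c_p(\Psi)$ of pairs in
$\Delta^+\setminus\Psi$ with first entry $p$.
The pair $(\Psi,\la)$ has \emph{band at most $k$} if $\la_p+c_p(\Psi)\leq k$ for
all $p$. For $\mu\in\Par^k_\ell$, the root ideal $\Delta^k(\mu)$ is given by
$c_p=k-\mu_p$.

\begin{defn}[\cite{BMS}]
Let $R_{pq}$ add $1$ to entry $p$ and subtract $1$ from entry $q$ of the
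subscript of $h_\gamma$. Let $L_q$ subtract $1$ from entry $q$. Then
\[
K(\Psi;\la)=\prod_{(p,q)\in\Delta^+\setminus\Psi}\frac{1-R_{pq}}{1-L_q}\;h_\la,
\qquad
\tg^{(k)}_\mu=K(\Delta^k(\mu);\mu).
\]
\end{defn}

In~\cite{BMS} the first function is written $K(\Psi;\Psi;\la)$.
Omitting the denominators gives $H(\Psi;\la)$.
Trailing zeros of $\mu$ do not affect $\tg^{(k)}_\mu$.

It is convenient to work dually. For $f\in\Lambda$ define
\[
\kappa_{\Psi,\la}(f)=[z^\la]\;f(z_1,\dots,z_\ell)
\prod_{(p,q)\in\Delta^+\setminus\Psi}\frac{1-z_q/z_p}{1+z_q},
\]
with the denominators expanded as power series.
The Hall inner product satisfies
$\langle f,h_\gamma\rangle=[z^\gamma]f(z_1,\dots,z_\ell)$.
So if $\hat f$ is $f$ with all variables negated, then
\begin{equation}
\label{E: Dual}
\kappa_{\Psi,\la}(f)=(-1)^{|\la|}\langle \hat f,K(\Psi;\la)\rangle .
\end{equation}

\subsection{An operator formula}
Regard $\Lambda$ as symmetric functions of an alphabet $Y$, and let
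$\cF=\Lambda[x_1,\dots,x_n]$. For $1\leq i<n$, let $s_i$ swap $x_i$ and
$x_{i+1}$, and define
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad
\delta_if=\partial_i\big((1+x_{i+1})f\big),\qquad
\pi_if=\delta_i(x_if).
\]
These are the operators $\partial_i^{(\beta)}$ and $\pi_i^{(\beta)}$
of~\cite{Yu} at $\beta=1$. We have the Leibniz rule
\begin{equation}
\label{E: Leibniz}
\delta_i(fg)=(s_if)\,\delta_ig+(1+x_{i+1})(\partial_if)\,g .
\end{equation}
Let $\Phi$ be the ring automorphism of $\cF$ with $x_i\mapsto x_{i+1}$ for
$i<n$, $x_n\mapsto x_1$, and $f[Y]\mapsto f[Y+x_1]$ for $f\in\Lambda$.
For $0\leq j<m\leq n$ put
\[
Q_{j,m}=\pi_{m-1}\cdots\pi_{j+1}\,\delta_j\cdots\delta_1\,\Phi .
\]
Let $\ev:\cF\to\Z$ take the constant term, and let
$E=1+e_1+\dots+e_\ell\in\Lambda$.

\begin{lemma}
\label{L: Operator formula}
Let $\Psi$ and $c$ be as in~\eqref{E: Ideal}, and let $\la\in\Par^k_\ell$
satisfy $\la_p+c_p\leq k$ for all $p$. Put $Q_p=Q_{\la_p,\,n-c_p}$. Then for
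$f\in\Lambda$,
\[
\kappa_{\Psi,\la}(f)=\ev\big(Q_\ell\cdots Q_1(Ef)\big).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be symmetric in $x_2,\dots,x_m$, and let $\phi^{(a)}$ be $\phi$ with
$x_1$ and $x_a$ swapped. For $0\leq r\leq m$ put
\[
\psi^d_r=\sum_{a\leq r}x_a^d\,\phi^{(a)}\prod_{b\leq r,\ b\neq a}
\frac{1+x_b}{x_a-x_b}.
\]
For $1\leq r<m$, a term by term computation gives
\[
\delta_r\psi_r^d=\psi_{r+1}^d,\qquad
x_r\psi_r^d=\psi_r^{d+1}-(1+x_r)\psi_{r-1}^d .
\]
Since $\psi^d_{r-1}$ is symmetric in $x_r$ and $x_{r+1}$, the operator
$\delta_r$ kills the last term. Thus $\pi_r\psi^d_r=\psi^{d+1}_{r+1}$, and
$\pi_{m-1}\cdots\pi_{j+1}\delta_j\cdots\delta_1\phi=\psi_m^{m-1-j}$.

Suppose $\phi=P(x_1)$ for a power series $P(z)$ whose coefficients are symmetric
in $x_1,\dots,x_m$. Recall that
$h_r(x_1,\dots,x_m)=\sum_ax_a^{r+m-1}/\prod_{b\neq a}(x_a-x_b)$ for
$r\geq 1-m$. Applying this to each term of $P(z)/(1+z)$, we get
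\begin{equation}
\label{E: One step}
\pi_{m-1}\cdots\pi_{j+1}\delta_j\cdots\delta_1\phi
=\CT_z\ \frac{z^{-j}P(z)}{1+z}\prod_{b=1}^m\frac{1+x_b}{1-x_b/z}.
\end{equation}
Here $\CT_z$ is the coefficient of $z^0$, and we expand in nonnegative powers of
the~$x_b$.

Now set $\Theta_0=Ef$ and
\[
\Theta_p=\CT_{z_p}\ \frac{z_p^{-\la_p}\,\Theta_{p-1}[Y+z_p]}{1+z_p}
\prod_{b=1}^n\frac{1+x_b}{1-x_b/z_p}\prod_{q=p+1}^{p+c_p}\frac{1-z_q/z_p}{1+z_q}.
\]
Because $c_{p-1}\leq c_p+1$, this is a power series in $x_1,\dots,x_n$ and
$z_{p+1},\dots,z_{p+c_p}$. It is symmetric in $x_1,\dots,x_n$.
We claim that $Q_p\cdots Q_1(Ef)$ is obtained from $\Theta_p$ by setting
$z_{p+r}=x_{n+1-r}$ for $1\leq r\leq c_p$.

Assume the claim for $p-1$, and let $m=n-c_p$. Then
$\Phi Q_{p-1}\cdots Q_1(Ef)=P(x_1)$, where $P(z_p)$ is $\Theta_{p-1}[Y+z_p]$
with $z_{p+r}=x_{n+1-r}$. Its coefficients are symmetric in $x_1,\dots,x_m$.
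The same substitution cancels the factors with $b>m$ in $\Theta_p$ against the
last product. So~\eqref{E: One step} gives the claim for $p$.

Finally, set $Y$ and all $x_b$ to zero in the claim for $p=\ell$. The factors
with $q>\ell$ become $1$, and $E(z_1,\dots,z_\ell)$ cancels $\prod_p(1+z_p)$.
What remains is $\kappa_{\Psi,\la}(f)$.
\end{proof}

\subsection{Windows}
For an integer $a$, let $\bar a\in\{1,\dots,n\}$ be its residue modulo $n$.
A \emph{window} is a tuple $a=(a_1,\dots,a_n)$ of integers with distinct
residues. We call its entries \emph{colors}. We extend it by $a_{m+n}=a_m+n$,
and say that the color $a_m$ stands at position $m$.
Let $\iota=(1,\dots,n)$. Let $s_ia$ be $a$ with entries $i$ and $i+1$ swapped,
and let
\[
\Phi a=(a_n-n,a_1,\dots,a_{n-1}).
\]

A window is \emph{Grassmannian} if the colors $1,\dots,n$ stand at positive
positions, in this order. Write $a_i=\bar a_i-n\alpha_i$, so that the color
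$\bar a_i$ stands at position $i+n\alpha_i$.
Then $a\mapsto\alpha$ is a bijection from Grassmannian windows to $\N^n$.
For such a window, $\bar a_i>\bar a_{i+1}$ if and only if
$\alpha_i>\alpha_{i+1}$. In that case $s_ia$ is Grassmannian and corresponds to
$s_i\alpha$. The window $\Phi a$ is Grassmannian and corresponds to
$(\alpha_n+1,\alpha_1,\dots,\alpha_{n-1})$.

For $\mu\in\Par^k_\ell$ define
\[
w_\mu=(s_{\mu_\ell}\cdots s_1\Phi)\cdots(s_{\mu_1}\cdots s_1\Phi)\,\iota .
\]
The map $s_r\cdots s_1\Phi$ is a bijection from the vectors $\alpha$ with at
least $r$ leading zeros to the nonzero vectors with exactly $r$ leading zeros.
Each of its swaps is applied where $\alpha_i>\alpha_{i+1}$.
Hence $\mu\mapsto w_\mu$ is a bijection from $\Par^k_\ell$ to the Grassmannian
windows with $|\alpha|=\ell$.

The next lemma is standard. It comes from the action of the affine $0$-Hecke
algebra on its parabolic module (see~\cite{LSS}).

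\begin{lemma}
\label{L: Grassmannian}
Let $F\in\Lambda$. There are elements $F_a\in\cF$, indexed by Grassmannian
windows, with $F_\iota=F$, $\Phi F_a=F_{\Phi a}$, and
\[
\delta_iF_a=\begin{cases}F_{s_ia}&\text{if }\bar a_i>\bar a_{i+1},\\
-F_a&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The $\delta_i$ satisfy $\delta_i^2=-\delta_i$ and the braid relations. Also
$\Phi\delta_i=\delta_{i+1}\Phi$ for $i<n-1$, and
$\Phi^2\delta_{n-1}=\delta_1\Phi^2$. With
$\delta_0=\Phi\delta_{n-1}\Phi^{-1}$, reduced words therefore define an operator
$\delta_v$ for each extended affine permutation $v$.
Put $F_a=\delta_vF$, where $v$ is the inverse of $m\mapsto a_m$.
If $\alpha_i>\alpha_{i+1}$ then $s_iv>v$, and if $\alpha_i<\alpha_{i+1}$ then
$s_iv<v$. If $\alpha_i=\alpha_{i+1}$, then $s_iv=vs_r>v$ with $r=\bar a_i<n$,
and $\delta_rF=-F$.
\end{proof}

\subsection{Double strings of a column}
\label{SS: Column}
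A set-valued column is a finite set of integers cut into consecutive nonempty
cells. We record it by giving each integer a \emph{type}. The type is $\tL$
(\emph{lead}) for the smallest number in a cell, $\tE$ (\emph{extra}) for any
other number in a cell, and $\tO$ (\emph{void}) for a number that does not
appear.

On one column, Yu's operator $f_i'$ acts as follows~\cite[\S4]{Yu}.
If $i$ appears and $i+1$ does not, it adds $i+1$ to the cell of $i$.
If $i$ and $i+1$ share a cell, it removes $i$. Otherwise it gives zero.
So the nine possible types of the pair $i,i+1$ form five double $i$-strings:
\begin{equation}
\label{E: Strings}
\tE\tO\dashrightarrow\tE\tE\dashrightarrow\tO\tE,\qquad
\tL\tO\dashrightarrow\tL\tE\dashrightarrow\tO\tL,\qquad
\tO\tO,\qquad\tL\tL,\qquad\tE\tL .
\end{equation}
The two long strings have weights $x_i$, $x_ix_{i+1}$, $x_{i+1}$.
The operator $\pi_i$ sends the first weight to the sum of all three, and it kills
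the sum of the other two.

\section{Spirals}
\label{S: Spirals}

In this section we define the objects in our rule and state the main result.
The rule runs through stages $j=0,1,\dots,k$. It alternates between sorting a
window and passing it through a spiral.

\subsection{Sorting a window}
At stage $j$, call a color $a$ \emph{frozen} if $\bar a\leq j$, and \emph{free}
otherwise. We define some maps on windows.
\begin{enumerate}
\item[$\bullet$] The map $\theta$ replaces each free color by the largest free
integer below it.
\item[$\bullet$] Let $j<r<n$. If $r$ stands to the left of $r+1$, then
$\sigma_r$ exchanges the colors $r+dn$ and $r+1+dn$ for all $d\in\Z$. Otherwise
$\sigma_r$ does nothing.
\item[$\bullet$] For $j<m\leq n$, put
$\rho_{j,m}=\theta\,\sigma_{j+1}\cdots\sigma_{m-1}$, where $\sigma_{m-1}$ acts
first.
\end{enumerate}

We will divide $\Z$ into free and frozen colors in a few different ways. Each
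division gives a total order $\prec$. Every free color is below every frozen
color, and free colors are compared as integers. For frozen colors, $a\prec b$
means that $\bar a>\bar b$, or that $\bar a=\bar b$ and $a<b$.

\subsection{Vertices and spirals}
Fix $0\leq j<k$. A spiral of stage $j$ freezes the residue $j+1$, so it uses its
own division of the colors. Inside a spiral, a color $a$ is
\begin{enumerate}
\item[$\bullet$] \emph{low} if $a\leq0$ and $\bar a\geq j+1$;
\item[$\bullet$] \emph{high} if $a>0$ and $\bar a\geq j+2$;
\item[$\bullet$] \emph{frozen} otherwise.
\end{enumerate}
There is one exception: when $j+1$ is the input of a vertex, it is \emph{blank}
instead of frozen. Low, high and blank colors are free.
All maxima and minima below refer to $\prec$. The smallest frozen color is $j+1$.

A \emph{state} is a pair $(A,B)$ of finite multisets, where $A$ consists of low
colors and $B$ consists of high colors and at most one frozen color. We also
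require:
\begin{equation}
\label{E: State}
\text{if $A=\emptyset$, then $B$ has no frozen color other than $j+1$.}
\end{equation}
We write $A+a$ for $A$ with $a$ adjoined if $a$ is low, and for $A$ itself
otherwise. Similarly, $B+a$ adjoins $a$ only if $a$ is high or frozen.

\begin{defn}
A \emph{vertex} consists of an input color $a$, an output color $b$, a left
state $(A,B)$, a right state $(A',B')$ and a type. They must satisfy the row of
the following table given by the type.
\[
\begin{array}{c|l|l|l|l}
\text{type}&\text{output}&\text{left multiset }A&\text{right multiset }B'&\text{condition}\\ \hline
\tO& b=\max(B+a)&A'+a&(B+a)-b&\\
\tE& b=\max B&A'+a&(B+a)-b&A\neq\emptyset\\
\tL& b=\min(A'+a)&(A'+a)-b&B+a&
\end{array}
\]
In addition, a frozen input must be strictly above every color in $B$.

The \emph{weight} of the vertex is a variable $x$ if it has type $\tE$ and a
free input, or if it has type $\tL$ and $B'$ has no frozen color. Otherwise the
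weight is $1$.
\end{defn}

So low colors travel to the left, high and frozen colors travel to the right,
and a blank input disappears.

\begin{rem}
\label{R: Inherit}
Condition~\eqref{E: State} for the right state follows from the other
requirements. Indeed, suppose $A'=\emptyset$ and $B'$ contains a frozen color
$v$. Type $\tE$ is impossible, since $v$ would have to be the input and then
$A=\emptyset$. In type $\tO$ the input is frozen, and in type $\tL$ it is low.
In both cases the output is the input, and the two states are equal.
\end{rem}

\begin{defn}
A \emph{spiral of stage $j$} from a window $a$ to a window $b$ is a sequence of
vertices indexed by $m\in\Z$ with these properties.
\begin{enumerate}
\item The right state of vertex $m$ is the left state of vertex $m+1$.
\item The input of vertex $m+n$ is $n$ plus the output of vertex $m$.
\item For $m\ll0$, vertex $m$ has input $a_m$ and left state
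$(\emptyset,\{j+1\})$.
\item For $m\gg0$, vertex $m$ has output $b_m$ and right state
$(\emptyset,\emptyset)$.
\end{enumerate}
Its weight is the product of the weights of its vertices, with $x=x_{\bar m}$ at
vertex $m$.
\end{defn}

One may picture the vertices on a line that winds around a cylinder, $n$
vertices to a turn. Property (2) feeds each turn into the next.
By Lemma~\ref{L: Truncate} below, all nontrivial vertices lie in an explicit
interval, and only finitely many spirals start at $a$.

\begin{exa}
Let $n=2$ and $j=0$. Three spirals start at $(1,0)$. Vertices $1$ and $2$ have
types $\tO\tL$, $\tL\tO$ or $\tL\tE$. The first spiral ends at $(1,0)$ and has
weight $x_2$. The other two end at $(0,1)$ and have weights $1$ and $x_2$.
This reflects the identity $\pi_1=x_2\delta_1+(1+x_2)$.
\end{exa}

\subsection{The main result}
Let $\la\in\Par^k_\ell$, and let $(\Psi,\la)$ have band at most $k$.
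For $0\leq j\leq k$, let $\rho_j$ be the map that applies
$\rho_{j,\,n-c_p(\Psi)}$ for each $p$ with $\la_p=j$, in decreasing order of
$p$. The band condition says that these maps are defined.

\begin{defn}
A \emph{$(\Psi,\la)$-stack} is a sequence $S_0,\dots,S_{k-1}$, where $S_j$ is a
spiral of stage $j$ from $\rho_j(a^{j})$ to some window $a^{j+1}$, and
$a^0=\iota$. The stack \emph{ends} at $\rho_k(a^k)$. Its weight is the product
of the weights of the $S_j$. Let $N^\mu_{\Psi,\la}$ be the number of
$(\Psi,\la)$-stacks of weight $1$ that end at $w_\mu$.
\end{defn}

\begin{thm}
\label{T: Main}
Let $\la\in\Par^k_\ell$, and let $\Psi$ be a root ideal such that $(\Psi,\la)$
has band at most $k$. Then
\[
K(\Psi;\la)=\sum_{\mu\in\Par^k_\ell}(-1)^{|\la|-|\mu|}\,N^\mu_{\Psi,\la}\;\tg^{(k)}_\mu .
\]
\end{thm}

\begin{exa}
Let $k=2$, $\la=(1,1)$ and $\Psi=\Delta^+$, so that $K(\Psi;\la)=h_1^2$.
The maps $\rho_0$ and $\rho_2$ are the identity, and the only choice of $S_0$
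ends at $\iota$. Next, $\rho_1(\iota)=\rho_{1,3}^2(\iota)=(1,2,-3)$.
Three spirals of stage $1$ and weight $1$ start at this window. Their vertices
$1,\dots,6$ are as follows.
\[
\begin{array}{l|c|l|l}
\text{inputs}&\text{types}&\text{outputs}&\text{end}\\ \hline
1,2,-3,4,0,5&\tO\tL\tO\tL\tO\tO&1,-3,2,0,4,5&(-3,1,2)=w_{(2,0)}\\
1,2,-3,4,3,0&\tO\tL\tL\tO\tO\tO&1,0,-3,4,2,3&(1,-1,0)=w_{(1,1)}\\
1,2,-3,4,3,0&\tO\tL\tL\tE\tO\tO&1,0,-3,2,4,3&(-1,1,0)=w_{(1,0)}
\end{array}
\]
In the last one, the right states of these six vertices are
\[
(\emptyset,\{2\}),\quad(\{0\},\{2\}),\quad(\{0\},\{2\}),\quad(\{0\},\{4\}),\quad
(\{0\},\{3\}),\quad(\emptyset,\emptyset).
\]
The theorem gives $h_1^2=\tg^{(2)}_{2}+\tg^{(2)}_{11}-\tg^{(2)}_{1}$. Indeed, the
three functions on the right are $h_2$, $h_1^2+h_1-h_2$ and $h_1$.
\end{exa}

\section{Double strings on spirals}
\label{S: Strings}

We first let the operators $\delta_i$ act on tuples of colors. We then show that
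sorting and spirals commute with this action, and deduce Theorem~\ref{T: Main}.

\subsection{Operators on colors}
Let $\cR=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. Fix a division $C$ of $\Z$ into free
and frozen colors. Let $\cM(C)$ be the free $\cR$-module with basis
$\{[a]:a\in\Z^n\}$. We define additive operators $\delta_i$ and
$\pi_i=\delta_ix_i$ on $\cM(C)$. We require the Leibniz rule~\eqref{E: Leibniz}
for $f\in\cR$ and $g\in\cM(C)$, together with
\begin{equation}
\label{E: Action}
\begin{aligned}
\delta_i[a]&=-[a] &&\text{if }a_i\succeq a_{i+1},\\
\delta_i[a]&=[s_ia] &&\text{if }a_i\prec a_{i+1}\text{ and $a_{i+1}$ is frozen},\\
\pi_i[a]&=[s_ia] &&\text{if }a_i\prec a_{i+1}\text{ and $a_{i+1}$ is free}.
\end{aligned}
\end{equation}
The Leibniz rule gives $\pi_ig=x_{i+1}\delta_ig+(1+x_{i+1})g$. So the third line
determines $\delta_i[a]$, and $\pi_i[a]=[a]$ in the first line.
We will not need braid relations on $\cM(C)$.

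\begin{lemma}
\label{L: Criterion}
Let $U$ be an $\cR$-linear map into $\cM(C')$, defined on the span in $\cM(C)$ of
a set of tuples closed under $s_i$. Suppose that whenever $a_i\preceq a_{i+1}$,
\begin{enumerate}
\item $U[s_ia]=\pi_iU[a]$ if $a_{i+1}$ is free;
\item $U[s_ia]=\delta_iU[a]$ if $a_{i+1}$ is frozen and $a_i\neq a_{i+1}$;
\item $\delta_iU[a]=-U[a]$ if $a_{i+1}$ is frozen and $a_i=a_{i+1}$.
\end{enumerate}
Then $U$ commutes with $\delta_i$.
\end{lemma}

\begin{proof}
Applying the Leibniz rule twice shows that $(\delta_i+1)\delta_i$ is
$\cR$-linear. By~\eqref{E: Action} it kills $[a]$ or $x_i[a]$ for each $a$, so it
is zero.

The map $V=U\delta_i-\delta_iU$ satisfies $V(fg)=(s_if)Vg$. So it is enough to
show that $V$ kills $[a]$ or $x_i[a]$ for each $a$.
For $a_i\prec a_{i+1}$ this is (1) or (2), and for equal frozen colors it is (3).
In the remaining cases $\delta_i[a]=-[a]$, while $U[a]$ lies in the image of
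$\delta_i$ by (1) or (2). Hence $\delta_iU[a]=-U[a]$.
\end{proof}

Let $C_j$ be the division of stage $j$, in which $a$ is frozen when
$\bar a\leq j$. Let $\cM_j\subset\cM(C_j)$ be the span of all windows. Define
$\Phi(f[a])=(\Phi f)[\Phi a]$ on $\cM_j$.
We extend $\theta$, $\sigma_r$ and $\rho_{j,m}$ to $\cM_j$ by $\cR$-linearity.

\begin{lemma}
\label{L: Sorting}
On $\cM_j$, the map $\rho_{j,m}$ commutes with $\Phi$ and all $\delta_i$.
Moreover, $\rho_{j,m}[\iota]=Q_{j,m}[\iota]$.
\end{lemma}

\begin{proof}
Both $\theta$ and $\sigma_r$ commute with $\Phi$, which only shifts positions.
The map $\theta$ preserves $\prec$ and the set of free colors, so it commutes
with $\delta_i$.

For $\sigma_r$ we use Lemma~\ref{L: Criterion}. Let $a_i\prec a_{i+1}$.
Suppose $(a_i,a_{i+1})=(r+dn,r+1+dn)$ for some $d$. Then
$\sigma_r[a]=\sigma_r[s_ia]=[s_ia]$, which is fixed by $\pi_i$.
Otherwise $\sigma_r$ relabels $a$ and $s_ia$ in the same way. This relabeling
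keeps entries $i$ and $i+1$ in the same order, and it keeps each of them free or
frozen. So the criterion holds.

By~\eqref{E: Action} we have $\sigma_r[\iota]=\pi_r[\iota]$ and
\[
\theta[\iota]=[(1,\dots,j,0,j+1,\dots,n-1)]=\delta_j\cdots\delta_1\Phi[\iota].
\]
Commuting the maps past the operators one at a time gives the last statement.
\end{proof}

\subsection{Two adjacent vertices}
Fix $0\leq j<k$. Let $C^{\mathrm{out}}$ be the division of colors inside a spiral
of stage $j$, with $j+1$ frozen. Let $C^{\mathrm{in}}$ be the same division with
$j+1$ free.

A \emph{row} is a sequence of $n$ vertices, in which each right state is the next
left state. Its weight uses $x=x_m$ at the $m$-th vertex.
For states $\omega$ and $\omega'$, define an $\cR$-linear map
$M_{\omega,\omega'}:\cM(C^{\mathrm{in}})\to\cM(C^{\mathrm{out}})$ by
\[
M_{\omega,\omega'}[a]=\sum\wt(\text{row})\,[\text{outputs of the row}].
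\]
The sum is over rows with inputs $a$, leftmost state $\omega$ and rightmost state
$\omega'$. It is finite, because a row is determined by these data and its types.
The following is the key step.

\begin{lemma}
\label{L: Row}
The map $M_{\omega,\omega'}$ commutes with every $\delta_i$.
\end{lemma}

\begin{proof}
Fix all vertices of the row except vertices $i$ and $i+1$. Their weight does not
involve $x_i$ or $x_{i+1}$. So it suffices to check Lemma~\ref{L: Criterion} for
two adjacent vertices with fixed outer states. We write $x,y,\delta,\pi$ for
$x_i,x_{i+1},\delta_i,\pi_i$, and $[b,b']$ for the two outputs.

Let $B$ be the second multiset of the left outer state, and let $A$ be the first
multiset of the right outer state. These, the inputs and the two types determine
everything else. The other two outer multisets are determined by $A$, $B$ and the
unordered inputs and outputs. Also, $\delta$ does not mix terms with different
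unordered outputs. So we may fix only $A$ and $B$.
Let $S(a,a')$ be the weighted sum of $[b,b']$ over the nine pairs of types, for
inputs $(a,a')$. By Remark~\ref{R: Inherit} we may ignore~\eqref{E: State},
except that we may discard terms whose left outer state violates it.

For a bracket $m$, let $m\dn$ have the same entries in weakly decreasing order.
The operators $\delta$ and $\pi$ commute with $xy$, and $\delta m\dn=-m\dn$.
If $m=m\dn$, or if both entries of $m$ are free, then
\begin{equation}
\label{E: Free}
\pi m=m\dn,\qquad \pi(xm)=xm+xy\,m+y\,m\dn,\qquad \pi(y\,m\dn)=-xy\,m\dn .
\end{equation}
If $m=[b,b']$ with $b\prec b'$ and $b'$ frozen, then
\begin{equation}
\label{E: Frozen}
\delta m=m\dn,\qquad \pi m=\delta(xm)=m+y\,m+y\,m\dn .
\end{equation}

Take inputs $a\preceq a'$, and put
\[
p=\min(A+a+a'),\qquad q=\min(A+a'),\qquad g_0=\max B,\qquad g_1=\max(B+a).
\]
A bracket with an entry that does not exist is zero. Let $\eta$, $\zeta$ and
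$\chi$ be the indicators of $|A+a'|\geq1$, $|A+a+a'|\geq1$ and
$|A+a+a'|\geq2$. We will use the identity
\begin{equation}
\label{E: Exchange}
\eta\,[g_1,p]-[g_1,q]+\chi\,[g_0,q]=\chi\,[g_0,p].
\end{equation}
If $\eta=0$, all terms vanish. If $\eta=1$ and $a$ is not low, then $p=q$.
If $\eta=1$ and $a$ is low, then $g_1=g_0$ and $\chi=1$.
So~\eqref{E: Exchange} always holds.

\medskip\noindent
\emph{Case 1: both inputs are free.} We show that $\pi S(a,a')=S(a',a)$, going
through the double strings~\eqref{E: Strings}. Note that a frozen color of $B$ is
the output of the first vertex that is not of type $\tL$.
So~\eqref{E: Free} applies to every bracket of type $\tO\tO$, $\tE\tO$, $\tE\tE$
or $\tO\tE$.

\begin{enumerate}
\item[$\bullet$] In type $\tO\tO$, the outputs are the two largest colors of
$B+a+a'$. In type $\tL\tL$, they are the two smallest colors of $A+a+a'$.
In each type the weight is $1$ or $xy$, and it does not depend on the order of
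the inputs. For inputs $(a',a)$ the outputs weakly decrease. So $\pi$ matches
these terms.

\item[$\bullet$] Consider $\tE\tO\dashrightarrow\tE\tE\dashrightarrow\tO\tE$.
Let $m_0$ consist of $g_0$ followed by the largest remaining color of $B+a+a'$.
Let $m_1$ consist of $g_0$ followed by the largest remaining color of $B+a$.
The three terms add up to
\[
\zeta x\,m_0+\eta\,(xy\,m_1+y\,m_1\dn)\ \text{ in }S(a,a'),\qquad
\zeta\,(x\,m_0+xy\,m_0+y\,m_0\dn)\ \text{ in }S(a',a).
\]
By~\eqref{E: Free}, $\pi$ sends the source to the whole string on the right, and
it kills the other two terms.

\item[$\bullet$] Consider $\tL\tO\dashrightarrow\tL\tE\dashrightarrow\tO\tL$
together with $\tE\tL$. Put $g=\max(B+a+a')$. Let $u=x$ if $B$ has no frozen
color, and $u=1$ otherwise. The terms are:
\[
\begin{array}{c|cccc}
&\tL\tO&\tL\tE&\tO\tL&\tE\tL\\ \hline
S(a,a')&u[p,g]&\eta\,uy[p,g_1]&y[g_1,q]&\chi\,xy[g_0,q]\\
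S(a',a)&u[p,g]&uy[p,g]&y[g,p]&\chi\,xy[g_0,p]
\end{array}
\]
By~\eqref{E: Free} or~\eqref{E: Frozen}, $\pi$ sends the source $u[p,g]$ to the
first three terms of the bottom line. It sends the rest of the top line to $xy$
times the left side of~\eqref{E: Exchange}. This is the last term of the bottom
line.
\end{enumerate}

\medskip\noindent
\emph{Case 2: $a$ is free and $a'=h$ is frozen.} We show that
$\delta S(a,h)=S(h,a)$. The table lists all terms.
On the left, $m$ and $m'$ are brackets formed from the two largest colors of
$B+a$ and from the two smallest colors of $A+a$, in some order.
On the right, $v$ is the frozen color of $B$, the color $g'$ is
$\max((B+a)-v)$, and $\epsilon$ is the indicator of $h\succ v$.
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{B\text{ has no frozen color}}
&\multicolumn{2}{c}{B\text{ has a frozen color }v}\\
&S(a,h)&S(h,a)&S(a,h)&S(h,a)\\ \hline
\tO\tO&[g_1,h]&[h,g_1]&[v,h]&\epsilon[h,v]\\
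\tE\tO&\zeta x[g_0,h]&\zeta[g_0,h]&\zeta x[v,h]&\epsilon\zeta[v,h]\\
\tE\tE&\eta x\,m&\zeta y[g_0,h]&\eta x[v,g']&\epsilon\zeta y[v,h]\\
\tO\tE&\eta\,m\dn&\zeta y[h,g_0]&\eta[v,g']&\epsilon\zeta y[h,v]\\
\tL\tO&x[p,h]&[p,h]&\epsilon[p,h]&0\\
\tL\tE&\eta x[p,g_1]&y[p,h]&\epsilon\eta[p,v]&0\\
\tO\tL&[g_1,q]&y[h,p]&[v,q]&\epsilon[h,p]\\
\tE\tL&\chi x[g_0,q]&\chi[g_0,p]&\chi x[v,q]&\epsilon\chi[v,p]\\
\tL\tL&x\,m'&(m')\dn&0&0
\end{array}
\]
First suppose that $B$ has no frozen color or that $\epsilon=1$.
Then $\delta$ matches the terms of type $\tO\tO$, and also those of type
$\tL\tL$. By~\eqref{E: Frozen}, it sends each of the sources $\tE\tO$ and
$\tL\tO$ to the sum over its double string in $S(h,a)$.
The images of the terms $\tE\tE$ and $\tO\tE$ cancel.
The images of $\tL\tE$, $\tO\tL$ and $\tE\tL$ add up to the left side
of~\eqref{E: Exchange}, which is the term $\tE\tL$ of $S(h,a)$.

Now suppose $\epsilon=0$, so that $S(h,a)=0$. A frozen input is strictly above
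$j+1$, so $v\neq j+1$. By~\eqref{E: State}, we discard the terms whose left outer
state has an empty first multiset. What remains of $S(a,h)$ is
\[
(1+x)\big(\zeta[v,h]+\eta[v,g']+\chi[v,q]\big).
\]
All three brackets weakly decrease, so $\delta$ kills this sum.

\medskip\noindent
\emph{Case 3: both inputs $h\preceq h'$ are frozen.} All weights are $1$.
If $B$ contains a frozen color $v\succeq h$, then $S(h,h')=S(h',h)=0$.
Otherwise, let $b$ range over the following colors: $\max B$, if $A$ and $B$ are
nonempty; and $\min A$, if $A$ is nonempty and $B$ has no frozen color.
These are the possible outputs of type $\tE$ and $\tL$, and each is below $h$.
If $h\prec h'$, then
\begin{align*}
S(h,h')&=[h,h']+\sum_b\big([h,b]+[b,h']+[b,h]\big),\\
S(h',h)&=[h',h]+\sum_b[h',b].
\end{align*}
So $\delta S(h,h')=S(h',h)$. If $h=h'$, then $S(h,h)=[h,h]+\sum_b[h,b]$, and
$\delta$ negates it.
\end{proof}

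\subsection{From rows to spirals}
Next we cut a spiral into finitely many rows. Fix a window $a$, and let
$D=\max_m(m-a_m)$. Choose multiples $m_0<m_1$ of $n$ such that $m_1\geq D+2n$,
and such that $a_m\leq0$ for all $m\leq m_0+n$.
A \emph{finite spiral} from $a$ is a sequence of vertices indexed by
$m_0<m\leq m_1$ that has properties (1) and (2) of a spiral. Its first $n$ inputs
must be the $a_m$, its leftmost state must be $(\emptyset,\{j+1\})$, and its
rightmost state must be $(\emptyset,\emptyset)$.

\begin{lemma}
\label{L: Truncate}
Restriction is a weight-preserving bijection from spirals starting at $a$ to
finite spirals from $a$. There are finitely many of them.
If a spiral ends at $b$, then each vertex $m>m_1-n$ has output $b_m$, and this
output is not low.
\end{lemma}

\begin{proof}
Call a vertex \emph{idle} if its output is its input, its two states agree, and
its weight is $1$. Suppose the left state is $(\emptyset,\{j+1\})$. A low input
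then forces type $\tL$, and a frozen input forces type $\tO$. In both cases the
vertex is idle. By induction, all vertices $m\leq m_0+n$ of a spiral are idle and
have input $a_m$.

Now take a spiral or a finite spiral. We claim that $m-c\leq D$ whenever $c$ is a
low or blank input, or a low output, of vertex $m$.
There are only finitely many counterexamples. If there is one, choose it with $c$
minimal. A low output of vertex $m$ is the input of some vertex $m'\geq m$, so we
may assume that $c$ is an input. Then $m>m_0+n$, and $c-n$ is a low output of
vertex $m-n$. This is a counterexample with a smaller color, which proves the
claim.

Thus the vertices $m>D+j+1$ have no low or blank input and no low output.
A vertex with a nonblank input has the same value of $|B|-|A|$ in both states.
Working from the right, we see that all vertices $m>D+j+1$ are idle, with states
$(\emptyset,\emptyset)$. This includes all $m>m_1-n$.

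It remains to extend a finite spiral by idle vertices. For this we need its last
$n$ outputs to have distinct residues. As a multiset, its outputs are its
nonblank inputs together with the color $j+1$ of the leftmost state.
So exactly one input is blank, and the inputs and outputs form the same multiset.
By property (2), the last $n$ outputs have the same residues as the first $n$
inputs.

Finally, all low colors of a finite spiral lie between $m_0-D$ and $0$ by the
claim. The types and the low outputs determine all other data. So there are
finitely many finite spirals.
\end{proof}

Define an $\cR$-linear map $U_j:\cM_j\to\cM_{j+1}$ by
\[
U_j[a]=\sum_S\wt(S)\,[\text{end of }S],
\]
where $S$ ranges over the spirals of stage $j$ that start at $a$.

\begin{prop}
\label{P: Spiral}
The map $U_j$ commutes with $\Phi$ and all $\delta_i$. Moreover,
$U_j[\iota]=[\iota]$.
\end{prop}

\begin{proof}
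Shifting all positions by one turns a spiral from $a$ to $b$ into a spiral from
$\Phi a$ to $\Phi b$, and it applies $\Phi$ to the weight. So $U_j$ commutes with
$\Phi$.

For $\delta_i$, choose $m_0$ and $m_1$ that work for both $a$ and $s_ia$.
Cut each finite spiral into rows, and fix the states at the cuts.
On the span of $[a]$ and $[s_ia]$, this writes $U_j$ as a finite sum of
composites of the following maps.
\begin{enumerate}
\item[$\bullet$] First, add $m_0$ to all colors. The results are not positive,
and $C_j$ agrees with $C^{\mathrm{in}}$ on such colors.
\item[$\bullet$] Apply maps $M_{\omega,\omega'}$, adding $n$ to all colors between
consecutive rows. Adding $n$ carries $C^{\mathrm{out}}$ to $C^{\mathrm{in}}$ and
preserves the order.
\item[$\bullet$] Last, subtract $m_1-n$ from all colors. The last outputs are not
low, and $C^{\mathrm{out}}$ agrees with $C_{j+1}$ on such colors.
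\end{enumerate}
Adding a multiple of $n$ preserves $C_j$, $C_{j+1}$ and their orders.
So each step commutes with $\delta_i$, by Lemma~\ref{L: Row}.

For $a=\iota$ we have $D=0$. As in the proof of Lemma~\ref{L: Truncate}, the
vertices $m\leq j$ are idle with states $(\emptyset,\{j+1\})$, and the vertices
$m>j+1$ are idle with states $(\emptyset,\emptyset)$.
Vertex $j+1$ must then have type $\tO$, output $j+1$ and weight $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T: Main}}
Put $Q_p=Q_{\la_p,\,n-c_p(\Psi)}$. By the definition of a stack,
\[
\rho_kU_{k-1}\rho_{k-1}\cdots U_0\,\rho_0\,[\iota]
=\sum_{T}\wt(T)\,[\text{end of }T],
\]
where $T$ ranges over all $(\Psi,\la)$-stacks.
Each map on the left is $\cR$-linear and commutes with $\Phi$ and the $\delta_i$,
by Lemma~\ref{L: Sorting} and Proposition~\ref{P: Spiral}.
So it commutes with every $Q_p$.
Since $\la$ is a partition, the sorting maps are applied in the order
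$p=\ell,\dots,1$. The $p$-th one sends $[\iota]$ to $Q_p[\iota]$, and each $U_j$
sends $[\iota]$ to $[\iota]$. Therefore, in $\cM_k$,
\begin{equation}
\label{E: Stacks}
Q_\ell\cdots Q_1[\iota]=\sum_T\wt(T)\,[\text{end of }T].
\end{equation}

At stage $k$ only the residue $n$ is free. So for a window, $a_i\prec a_{i+1}$ if
and only if $\bar a_i>\bar a_{i+1}$, and then $a_{i+1}$ is frozen.
Hence the $\Z[x_1,\dots,x_n]$-span $\mathcal G$ of the Grassmannian windows is
stable under $\Phi$ and the $\delta_i$.
The left side of~\eqref{E: Stacks} lies in $\mathcal G$. It involves only windows
with $|\alpha|=\ell$, since $\Phi$ is applied $\ell$ times. Thus
\begin{equation}
\label{E: Expansion}
Q_\ell\cdots Q_1[\iota]=\sum_{\mu\in\Par^k_\ell}d_\mu(x)\,[w_\mu],
\end{equation}
where $d_\mu(x)$ is the total weight of the stacks that end at $w_\mu$.
In particular, $d_\mu(0)=N^\mu_{\Psi,\la}$.

Take $f\in\Lambda$ and put $F=Ef$. By Lemma~\ref{L: Grassmannian}
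and~\eqref{E: Leibniz}, the $\Z[x_1,\dots,x_n]$-linear map $\mathcal G\to\cF$
with $[a]\mapsto F_a$ commutes with $\Phi$ and the $\delta_i$.
Apply this map to~\eqref{E: Expansion}, and then apply $\ev$.
By Lemma~\ref{L: Operator formula}, the left side becomes
$\kappa_{\Psi,\la}(f)$. On the right side,
\[
F_{w_\mu}=Q_{\mu_\ell,\,\mu_\ell+1}\cdots Q_{\mu_1,\,\mu_1+1}F .
\]
So the same lemma, with $c_p=k-\mu_p$, gives
$\ev(F_{w_\mu})=\kappa_{\Delta^k(\mu),\mu}(f)$. We conclude that
\[
\kappa_{\Psi,\la}=\sum_{\mu\in\Par^k_\ell}N^\mu_{\Psi,\la}\;\kappa_{\Delta^k(\mu),\mu}.
\]
By~\eqref{E: Dual}, this is the identity in Theorem~\ref{T: Main}. \qed

\section{Branching and products}
\label{S: Consequences}

We record three special cases of the rule. The first is the $k$-branching
conjecture of~\cite{BMS}.

\begin{cor}
For $\la\in\Par^k_\ell$,
\[
\tg^{(k)}_\la=\sum_{\mu\in\Par^{k+1}_\ell}(-1)^{|\la|-|\mu|}\,
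N^\mu_{\Delta^k(\la),\la}\;\tg^{(k+1)}_\mu ,
\]
where the stacks are formed with $k+1$ in place of $k$.
\end{cor}

\begin{proof}
The pair $(\Delta^k(\la),\la)$ has band at most $k$, hence at most $k+1$.
\end{proof}

The second gives a family of structure constants for the closed $k$-Schur Katalan
functions.

\begin{cor}
Let $\mu\in\Par^k_\ell$ and $\nu\in\Par^k_{\ell'}$ with $\mu_\ell\geq\nu_1$.
Let $\la$ be $\mu$ followed by $\nu$. Let $\Psi$ be the root ideal for which
$c(\Psi)$ is $c(\Delta^k(\mu))$ followed by $c(\Delta^k(\nu))$. Then
\[
\tg^{(k)}_\mu\,\tg^{(k)}_\nu=\sum_{\gamma\in\Par^k_{\ell+\ell'}}
(-1)^{|\la|-|\gamma|}\,N^\gamma_{\Psi,\la}\;\tg^{(k)}_\gamma .
\]
\end{cor}

\begin{proof}
No pair outside $\Psi$ joins the first $\ell$ indices to the last $\ell'$.
So $K(\Psi;\la)$ factors as the product on the left. The weight $\la$ is a
partition, and the band is at most $k$.
\end{proof}

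The third is a combinatorial rule for the coefficients
in~\cite[Conjecture 1.5]{BMPS2} at $t=1$.

\begin{cor}
\label{C: Top}
Under the hypotheses of Theorem~\ref{T: Main},
\[
H(\Psi;\la)=\sum_{\mu\in\Par^k_\ell,\ |\mu|=|\la|}N^\mu_{\Psi,\la}\;s^{(k)}_\mu .
\]
\end{cor}

\begin{proof}
The top component of $\tg^{(k)}_\mu$ is
$H(\Delta^k(\mu);\mu)=s^{(k)}_\mu$~\cite[Theorem 2.4]{BMPS1}, and the $k$-Schur
functions are linearly independent. Since $K(\Psi;\la)$ has degree at most
$|\la|$, we get $N^\mu_{\Psi,\la}=0$ for $|\mu|>|\la|$. Now take the components
of degree $|\la|$ in Theorem~\ref{T: Main}.
\end{proof}

\section{Future directions}
\label{S: Future}

\subsection{The dual Pieri rule}
Blasiak, Morse and Seelinger also conjectured alternating signs for
$G_{1^m}^\perp\,\tg^{(k)}_\la$, where $G_{1^m}$ is the stable Grothendieck
polynomial of a column~\cite[Conjecture 2.12]{BMS}. That statement implies
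$k$-branching. Our proof of $k$-branching does not pass through it, and we do not
prove it here.

\begin{prob}
Find a spiral rule for the expansion of $G_{1^m}^\perp\,\tg^{(k)}_\la$ into closed
$k$-Schur Katalan functions.
\end{prob}

\subsection{The parameter $t$}
Katalan functions have no parameter $t$, but Catalan functions and $k$-Schur
functions do. In the rotation theorem of~\cite{BMP}, the parameter enters each
time a variable passes around the cylinder.

\begin{prob}
Find a statistic on stacks that refines Corollary~\ref{C: Top} to an expansion of
graded Catalan functions into graded $k$-Schur functions.
\end{prob}

\end{document}
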